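\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title[Rational singularities for deformation rings]{Rational singularities for $G$-valued potentially semi-stable deformation rings}
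\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Potentially semi-stable deformation rings in characteristic $0$, valued in a reductive group $G$, are known to be reduced complete intersections. We study their normalizations. For every $G$, we show that the normalization of an irreducible component has rational singularities, and so is Cohen--Macaulay, if the monodromy operator satisfies $(\ad N)^4=0$ on that component. The conclusion holds for all components when the $p$-adic Hodge type is minuscule, or when the simple factors of $G$ have rank at most $3$. The exponent $4$ is optimal: we give a crystalline representation with Hodge--Tate weights $0,1,2$ whose normalized semi-stable deformation ring does not have rational singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix finite extensions $K$ and $E$ of $\Q_p$, a reductive group $G$ over $E$, and a potentially semi-stable representation $\rho:\Gal_K\to G(E)$ of Galois type $\tau$ and $p$-adic Hodge type $\mathbf v$. The potentially semi-stable lifts of $\rho$ with the same types are classified by a complete local $E$-algebra $R_\rho=R_\rho^{\square,\tau,\mathbf v}$. For $G=\GL_n$, Kisin \cite{Kis} computed its dimension and proved generic smoothness, and work of Hartl and Hellmann \cite{HH} implies that it is reduced and Cohen--Macaulay. Bellovin \cite{Bel} proved that $R_\rho$ is a reduced complete intersection when $G$ is connected and $\rho$ becomes semi-stable over a totally ramified extension. Bellovin and Gee \cite{BG} removed these two hypotheses and found the regular locus.

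Less is known about the individual irreducible components. Bellovin exhibited both smooth and singular components in the moduli space of $(\varphi,N)$-modules. Shotton \cite{Sho} classified the components of the space of Langlands parameters, and Funck \cite{Fun} determined which of the loci attached to nilpotent orbits are smooth. Propp \cite{Pro} showed that the coherent Springer sheaf is concentrated in degree $0$. This gives a maximal Cohen--Macaulay sheaf, but it is not supported on a single component.

The ring $R_\rho$ is normal only when it is regular (Remark~\ref{rem:sing}), so we study its normalization. For comparison, the local models of Breuil, Hellmann and Schraen for the trianguline variety are normal and Cohen--Macaulay \cite{BHS}. We prove the following, with no connectedness or ramification hypothesis.

\begin{thm}\label{thm:main}
Let $\fp$ be a minimal prime of $R_\rho$. The normalization of $R_\rho/\fp$ has rational singularities, and in particular is Cohen--Macaulay, in each of the following cases.
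\begin{enumerate}
\item The monodromy operator of the universal lift satisfies $(\ad N)^4=0$ modulo $\fp$. This holds for every $\fp$ if $\mathbf v$ is minuscule, that is, if the Hodge--Tate weights of $\ad\rho$ lie in $[-1,1]$.
\item Each simple factor of $\operatorname{Lie}G_{\overline E}$ has rank at most $3$ or is of type $A_4$.
\item A monodromy orbit of $\fp$ is spherical at the monodromy operator of $\rho$. This holds for every $\fp$ if the obstruction space $H^2$ of the Frobenius-semisimplified Weil--Deligne representation of $\rho$ is a multiplicity-free representation of a Levi factor of its connected automorphism group.
\end{enumerate}
\end{thm}

The terms in (3) are explained in \S\ref{sec:slices} and \S\ref{sec:galois}. Case (2) includes every $\rho$ valued in $\GL_5$, $\mathrm{GSp}_6$, $\mathrm{GSpin}_7$ or $G_2$.

One would like the conclusion to hold with no hypothesis at all. It does not, and the bounds in (1) cannot be improved.

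\begin{thm}\label{thm:counter}
Let $\chi$ be the cyclotomic character, let $\rho=\bigoplus_{i=0}^{k-1}(\chi^i)^{\oplus r}$, and let $G=\GL_{kr}$. If $(k,r)$ is $(3,40)$ or $(7,8)$, then the normalization of the semi-stable deformation ring $R_\rho$ does not have rational singularities.
\end{thm}

In the first example, $(\ad N)^5=0$ on all of $R_\rho$, and the Hodge--Tate weights of $\ad\rho$ lie in $[-2,2]$. The second gives counterexamples for all split adjoint simple groups of rank at least $56$. We do not determine the smallest group for which rationality fails. Nor do we decide whether the normalization of $R_\rho$ is Cohen--Macaulay for every $G$ and $\rho$.

Like Kisin and Bellovin, we deduce these theorems from statements about a moduli space of linear algebra data. In \S\ref{sec:def} we attach to $\rho$ a graded reductive Lie algebra $\fg_\bullet$, and the local model for $R_\rho$ is
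\[ X=\{(x,v)\in\fg_0\times\fg_1 \mid [x,v]=0\}. \]
Its components $Z_O$ are indexed by the orbits $O$ in $\fg_1$ of a group $H$ with Lie algebra $\fg_0$. The main geometric result is the following.

\begin{thm}\label{thm:X}
If $O$ is spherical at $N\in\overline O$, then the normalization of $Z_O$ has rational singularities at all points above $\fg_0\times\{N\}$. If $O$ is a spherical $H$-variety, it has rational singularities everywhere.
\end{thm}

To prove this, we resolve $Z_O$ by a bundle of isotropy Lie algebras and restrict to a transversal slice, constructed in \S\ref{sec:slices}. The problem becomes a vanishing theorem for a Koszul complex of logarithmic forms on a spherical variety, which we prove in \S\ref{sec:rat}. The isotropy bundle, its Koszul complex and the induction by residues are taken from Brion's work on complete varieties \cite{Bri09}. What we add is a boundary divisor, built from regular nilpotent elements, which makes Kawamata--Viehweg vanishing apply to the structure sheaf rather than the canonical sheaf.

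We return to Galois representations in \S\ref{sec:galois}. In \S\ref{sec:calc} we treat groups of small rank and prove Theorem~\ref{thm:counter}. The mechanism there is that the moduli of three flags in $\C^r$ grow quadratically in $r$, while the order of vanishing of a certain canonical form grows linearly. Scala's negative discrepancies on isospectral Hilbert schemes \cite{Sca} suggested looking for such an example.

\section{Definitions}\label{sec:defs}

We identify $\overline E$ with $\C$, and varieties are over $\C$. A normal excellent $\Q$-scheme has \emph{rational singularities} if $R^i\pi_*\cO=0$ for all $i>0$ and for one, equivalently every, resolution $\pi$. A variety with rational singularities is Cohen--Macaulay, and every regular top form on its smooth locus extends to any resolution \cite[\S5.1]{KM}. Normalization and resolutions are compatible with regular base change. Hence having rational singularities ascends along regular morphisms and descends along faithfully flat regular morphisms.

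Let $A$ be a connected reductive group. An irreducible $A$-variety is \emph{spherical} if a Borel subgroup has a dense orbit in it; we do not require normality. The Borel subgroup then has finitely many orbits, so irreducible $A$-stable subvarieties are again spherical. A representation $S$ is spherical exactly when $\C[S]$ is multiplicity-free, and we then also call $S$ multiplicity-free.

Let $G_\bullet$ be a connected reductive group whose Lie algebra has a grading $\fg_\bullet=\bigoplus_{i\in\Z}\fg_i$ with center in degree $0$. The grading is given by the eigenvalues of $\ad\zeta$ for a semisimple element $\zeta$ of the derived algebra. Put
\[ H=Z_{G_\bullet}(\zeta),\qquad \fh=\fg_0,\qquad V=\fg_1 . \]
We write $xv$ for $[x,v]$ when $x\in\fh$ and $v\in V$. The next argument is Vinberg's \cite{Vin}.

\begin{lemma}\label{lem:orbits}
The group $H$ has finitely many orbits in $V$. If $v\in V$ and $(\ad v)^4=0$ on $\fg_\bullet$, then $Hv$ is spherical.
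\end{lemma}

\begin{proof}
Let $Q\subset G_\bullet$ be a connected subgroup with graded Lie algebra $\mathfrak q$, and let $Q_0=(Q\cap H)^\circ$. For $w\in V$ we have $[\mathfrak q,w]\cap V=[\mathfrak q_0,w]$, so $Q_0w$ is open in $Qw\cap V$. Thus each $Q$-orbit meets $V$ in finitely many $Q_0$-orbits. The elements of $V$ are nilpotent, so the first claim follows by taking $Q=G_\bullet$.

By Panyushev's theorem \cite{Pan}, a nilpotent orbit $G_\bullet v$ is spherical if and only if $(\ad v)^4=0$. The second claim follows by taking $Q$ to be a Borel subgroup containing a maximal torus of $H$, since $Q_0$ is then a Borel subgroup of $H$.
\end{proof}

\begin{definition}
Let $X\subset\fh\times V$ be the scheme defined by $xv=0$. For an orbit $O\subset V$, let $X_O\to O$ be the vector bundle with fibers $\fh_v=\{x\mid xv=0\}$. Let $Z_O$ be its closure in $X$, and let $\widetilde Z_O$ be the normalization of $Z_O$.
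\end{definition}

Each $X_O$ has dimension $\dim\fh$. So $X$ is a complete intersection, and its irreducible components are the $Z_O$.

\begin{remark}\label{rem:sing}
For $(x,v)\in X_O$, put $\delta(x,v)=\det(x\mid V/\fh v)$. The differential of the equations is $(\dot x,\dot v)\mapsto\dot xv+x\dot v$, which is surjective if and only if $\delta(x,v)\neq0$. Every singular point of $X$ therefore lies on a subvariety of singular points of codimension at most $1$. So $X$ is normal only at its smooth points, and by Proposition~\ref{prop:galois} the same is true of $R_\rho$.
\end{remark}

\section{Deformation theory}\label{sec:def}

Let $L/K$ be a finite Galois extension, let $q$ be the order of the residue field of $K$, and fix a lift $g_0\in W_K$ of arithmetic Frobenius. Write $\fg=\operatorname{Lie}G$. As in \cite[\S2.1]{BG}, Weil--Deligne representations trivial on $I_L$ are parametrized by the scheme $\mathcal Y$ of triples $(\tau,\Phi,N)$, where $\tau:I_{L/K}\to G$ is a homomorphism, $\Phi\in G$, $N\in\fg$, and
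\[ \Phi\tau(g)\Phi^{-1}=\tau(g_0gg_0^{-1}),\qquad \Ad(\tau(g))N=N,\qquad \Ad(\Phi)N=qN . \]

Fix a $\C$-point $y=(\tau,\Phi,N)$. Let $G'$ be the connected centralizer of $\tau$, a reductive group with Lie algebra $\fg'$. Write the Jordan decomposition as $\Phi=s\exp(x_0)$. A power of $\Phi$ centralizes $\tau$, so $x_0\in\fg'$ and $s$ normalizes $G'$. Set
\[ \fg_i=\{w\in\fg'\mid \Ad(s)w=q^iw\}. \]

The Zariski closure of $\langle s\rangle$ is diagonalizable. Intersect the kernels of those of its characters which send $s$ into $q^\Z$, and let $G_\bullet$ be the connected centralizer in $G'$ of the resulting subgroup. Then $G_\bullet$ is reductive with Lie algebra $\bigoplus_i\fg_i$. For $i\ne0$ the elements of $\fg_i$ are nilpotent, so the center lies in degree $0$. We are thus in the setting of \S\ref{sec:defs}, and $(x_0,N)\in X$.

The space $V$ was introduced by Vogan \cite{Vog}. Local descriptions like the following are familiar (compare \cite{BCHN}), and we include a proof for completeness.

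\begin{prop}\label{prop:model}
The ring $\widehat\cO_{\mathcal Y,y}$ is a power series ring over $\widehat\cO_{X,(x_0,N)}$, in such a way that the universal triple is conjugate to $(\tau,s\exp(x),v)$.
\end{prop}

\begin{proof}
Since $H^1(I_{L/K},\fg)=0$, the $G^\circ$-orbit of $\tau$ is an open subscheme of the scheme of homomorphisms. A formal section of the orbit map splits off a smooth factor, and reduces us to deformations with $\tau$ constant. Then $\Phi$ varies in $\Phi G'$.

Let $\mathfrak m=(\Ad(s)-1)\fg'$, so that $\fg'=\mathfrak m\oplus\fh$. Consider the map
\[ (w,x)\mapsto \exp(w)\,s\exp(x)\exp(-w) \]
from the formal neighborhood of $(0,x_0)$ in $\mathfrak m\times\fh$ to that of $\Phi$ in $\Phi G'$. Its differential is $\Ad(\Phi)^{-1}-1$ on $\mathfrak m$ and $(1-e^{-\ad x_0})/\ad x_0$ on $\fh$. Both are invertible, so the map is an isomorphism. Splitting off $w$, we may assume that the deformation of $\Phi$ is $s\exp(x)$.

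The operator $\Ad(s\exp(x))-q$ preserves the eigenspaces of $s$ on $\fg'$, and is invertible on all of them other than $V$. On $V$ it equals $q(e^{\ad x}-1)$, which is an invertible operator times $\ad x$. So the conditions on the monodromy operator $v$ are exactly $v\in V$ and $xv=0$.
\end{proof}

\section{Associated cocharacters and slices}\label{sec:slices}

Let $N\in V$. By the graded Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(N,h,N^-)$ with $h\in\fg_0$ and $N^-\in\fg_{-1}$; if $N=0$ we take $h=N^-=0$. The element $h$ is the derivative of a cocharacter associated to $N$. Let $A$ be the connected centralizer of the triple in $H$, a Levi factor of $Z_H(N)^\circ$, and let
\[ S=V\cap\ker(\ad N^-). \]
The representation theory of $\mathfrak{sl}_2$ gives $V=\fh N\oplus S$. In the setting of \S\ref{sec:def}, this shows that
\[ S\cong\fg'/\bigl((\Ad(s)-q)\fg'+[N,\fg']\bigr). \]
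The right side is the obstruction space $H^2$ of \cite[\S2.2]{BG} for the Frobenius-semisimplification $(\tau,s,N)$, whose connected automorphism group is $Z_H(N)^\circ$.

\begin{lemma}\label{lem:slice}
We have $\fh v+S=V$ for all $v\in N+S$. Equivalently, the action map $H\times(N+S)\to V$ is smooth.
\end{lemma}

\begin{proof}
The element $2\zeta-h$ centralizes the triple, and its eigenvalues on $S$ are at least $2$. A multiple of it therefore gives a cocharacter of $A$ contracting $N+S$ to $N$. The locus where $\fh v+S=V$ is open, is $A$-stable, and contains $N$, so it is all of $N+S$.
\end{proof}

\begin{definition}
An orbit $O$ with $N\in\overline O$ is \emph{spherical at $N$} if every irreducible component of $\overline O\cap(N+S)$ is a spherical $A$-variety.
\end{definition}

Thus $O$ is spherical at $0$ exactly when it is a spherical $H$-variety. If $S$ is multiplicity-free, every orbit whose closure contains $N$ is spherical at $N$.

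\section{Rational singularities of $\widetilde Z_O$}\label{sec:rat}

\subsection{A vanishing theorem}

In this subsection $A$ is any connected reductive group, with Lie algebra $\fa$. Let $\Omega$ be a spherical homogeneous space. A smooth projective equivariant compactification $\overline Y$ of $\Omega$ is \emph{log homogeneous} if $\partial=\overline Y\smallsetminus\Omega$ is a simple normal crossings divisor and the action map
\begin{equation}\label{eq:action}
\fa\otimes\cO_{\overline Y}\longrightarrow T_{\overline Y}(-\log\partial)
\end{equation}
is surjective. We use two facts from \cite{BB,Bri07}; see also \cite[\S\S2.1--2.2]{Bri09}.
\begin{itemize}
\item Log homogeneous compactifications exist, and a smooth projective equivariant compactification dominating one is again log homogeneous. So any finite set of equivariant compactifications is dominated by a log homogeneous one.
\item The kernel of \eqref{eq:action} at a point $y$ is the kernel of the action of the isotropy algebra $\fa_y$ on the normal space to $Ay$. That normal space is the direct sum of the normal lines to the components of $\partial$ through $y$.
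\end{itemize}

Let $Y$ be a smooth $A$-variety with an $A$-stable simple normal crossings divisor $D$. The action defines a section of the pullback of $T_Y(-\log D)$ to $\fa\times Y$. Let $\cK(Y,D)$ be its Koszul complex. The term in degree $-j$ is the pullback of $\Omega^j_Y(\log D)$, and the differential at $(x,y)$ is contraction with the vector field of $x$. The complex is equivariant for the scaling action of $\Gm$ on $\fa$.

\begin{prop}\label{prop:van}
Suppose that $Y$ is spherical and has an equivariant projective morphism to a representation $S$ of $A$. Then $\mathbf H^i(\fa\times Y,\cK(Y,D))=0$ for all $i>0$.
\end{prop}

\begin{proof}
We argue by induction on $\dim Y$. Let $\Omega=A/J$ be the open orbit.

\emph{Step 1: choice of a model.} By the Borel--Tits theorem there is a parabolic subgroup $P\supset J$ with $R_u(J)\subset R_u(P)$. Then $P/R_u(J)$ is affine, and so is its quotient $P/J$ by a reductive group. Embed $P/J$ as a closed orbit in a representation $M$ of $P$, take its closure in $\mathbf P(M\oplus\C)$, and put
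\[ Y_1=A\times^P\overline{P/J}. \]
The hyperplane at infinity gives an effective Cartier divisor $D_1$ with support $Y_1\smallsetminus\Omega$, which is relatively ample over $A/P$. Choose a line bundle $\mathcal L$ on $A/P$ such that $D_1+\mathcal L$ is ample on $Y_1$. Here and below we omit pullbacks from the notation.

Let $(\overline Y,\partial)$ be a log homogeneous compactification of $\Omega$ dominating both $Y_1$ and an equivariant compactification of $Y$. Let $Y'\subset\overline Y$ be the preimage of $Y$. The map $\psi:Y'\to Y$ is projective and birational, and the reduced preimage $D'$ of $D$ is a union of components of $\partial$.

\emph{Step 2: vanishing for $(Y',\partial)$.} Let $\overline W\subset\fa\times\overline Y$ be the kernel bundle of \eqref{eq:action}, and let $W'$ be its restriction to $Y'$. Then $\cK(Y',\partial)$ is a resolution of $\cO_{W'}$. Taking determinants in \eqref{eq:action} gives $K_{\overline W}\sim-\partial$.

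Suppose $y$ lies in a closed orbit of $\overline Y$. Then $\fa_y$ is parabolic, and $\overline W_y$ is an intersection of kernels of characters of $\fa_y$. So $\overline W_y$ contains the nilradical of a Borel subalgebra, and hence a regular element of $\fa$. Choose one point $(x,y)\in\overline W$ with $x$ regular above each of the finitely many closed orbits.

The map $\overline Y\to A/P$ induces a morphism
\[ \overline W\longrightarrow\widetilde\fa=\{(x,gP)\mid x\in\Ad(g)\operatorname{Lie}P\}. \]
The map $\widetilde\fa\to\fa$ is projective, and it is finite above the regular locus. Since $\fa$ is affine, every line bundle on $\widetilde\fa$ is generated by global sections at all points above that locus. We may therefore choose a section of $\mathcal L^{-1}$ on $\widetilde\fa$ which is nonzero at the images of our chosen points. Let $F$ be its divisor on $\overline W$. Every closed stratum of $\partial$ contains a closed orbit, so $F$ contains no stratum of the simple normal crossings pair $(\overline W,\partial)$.

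For small rational $\varepsilon>0$, the pair $(W',\partial+\varepsilon F)$ is therefore log canonical, with all its log canonical centers in $\partial$. Since $D_1$ has support $\partial$, the divisor
\[ \Delta=\partial-\varepsilon D_1+\varepsilon F \]
is effective and $(W',\Delta)$ is Kawamata log terminal. Moreover
\[ -(K_{W'}+\Delta)\sim_\Q\varepsilon(D_1+\mathcal L). \]
This class is nef and big relative to the projective morphism $W'\to\fa\times S$, because $W'\to\fa\times S\times Y_1$ is birational onto its image. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-5]{KMM} gives $H^i(W',\cO_{W'})=0$ for $i>0$.

\emph{Step 3: vanishing for $(Y',D')$.} Let $B$ be a union of components of $\partial$ in $Y'$, and let $\Gamma$ be another component. The residue along $\Gamma$ anticommutes with contraction by vector fields tangent to $\Gamma$. So the residue sequences form an exact sequence of complexes
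\[ 0\to\cK(Y',B)\to\cK(Y',B+\Gamma)\to\cK(\Gamma,B|_\Gamma)[1]\to0, \]
and we get exact sequences
\[ \mathbf H^i(\cK(\Gamma,B|_\Gamma))\to\mathbf H^i(\cK(Y',B))\to\mathbf H^i(\cK(Y',B+\Gamma)). \]
The variety $\Gamma$ is smooth, spherical and projective over $S$, so the left term vanishes for $i>0$ by induction. Starting from Step 2 and removing one component at a time, we obtain the vanishing for $(Y',D')$.

\emph{Step 4: descent to $(Y,D)$.} Pullback of forms gives $\Gm$-equivariant morphisms
\[ \alpha:\cK(Y,D)\to R\psi_*\cK(Y',D'),\qquad \alpha':\cK(Y,D)(-D)\to R\psi_*\bigl(\cK(Y',D')(-D')\bigr). \]
The wedge product identifies $\mathcal Hom(\cK(Y,D)(-D),\omega_Y[\dim Y])$ with $\cK(Y,D)$, and likewise on $Y'$, up to the same twist by a character of $\Gm$. So the Grothendieck dual of $\alpha'$ is an equivariant morphism $\beta:R\psi_*\cK(Y',D')\to\cK(Y,D)$.

The composite $\beta\alpha$ is the identity over $\fa\times\Omega$. The restriction of $\cK(Y,D)$ to $\{0\}\times Y$ has zero differential, so its cohomology sheaves are the locally free sheaves $\Omega_Y^j(\log D)$. On these $\beta\alpha$ is generically the identity, hence is the identity. The cone of $\beta\alpha$ therefore has $\Gm$-stable closed support disjoint from $\{0\}\times Y$, and so it is zero. Thus $\cK(Y,D)$ is a direct summand of $R\psi_*\cK(Y',D')$, and Step 3 finishes the proof.
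\end{proof}

\subsection{Proof of Theorem~\ref{thm:X}}

Consider the map $v\mapsto\fh_v$ from $O$ to a Grassmannian of $\fh$. Take an equivariant resolution of the closure of its graph over $\overline O$. This gives a projective $H$-equivariant morphism $Y\to\overline O$ which is an isomorphism over $O$, with $Y$ smooth and $D=Y\smallsetminus O$ a simple normal crossings divisor. The bundle $X_O$ extends to a subbundle $W\subset\fh\times Y$, and $\pi:W\to Z_O$ is a resolution.

The action map $\fh\otimes\cO_Y\to T_Y(-\log D)$ kills $W$. It therefore factors through a map between vector bundles of the same rank, which is an isomorphism over $O$. So the locus $D_{\mathrm{bad}}$ where it is not surjective is a union of components of $D$.

Suppose that $O$ is spherical at $N$, and let $A$ and $S$ be as in \S\ref{sec:slices}. Write $Y_S$, $D_S$ and $W_S$ for the preimages of $N+S$. By Lemma~\ref{lem:slice}, $H\times Y_S\to Y$ is smooth. Hence $Y_S$ is smooth and $D_S$ is a simple normal crossings divisor. Each connected component of $Y_S$ is birational to a component of $\overline O\cap(N+S)$, so it is a spherical $A$-variety. Let
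\[ \mathcal A=\{(x,v)\in\fh\times(N+S)\mid xv\in S\}. \]
By Lemma~\ref{lem:slice} this is a vector bundle on $N+S$, and it contains $\fa\times(N+S)$ as a subbundle. The same lemma gives an exact sequence
\[ 0\to T_{Y_S}(-\log D_S)\to T_Y(-\log D)|_{Y_S}\to(V/S)\otimes\cO_{Y_S}\to0 \]
in which $\fh$ surjects onto the last term. So the action map restricts to
\[ \sigma:\mathcal A|_{Y_S}\to T_{Y_S}(-\log D_S), \]
which fails to be surjective exactly on $D_{\mathrm{bad}}\cap Y_S$. This locus is a union of components of $D_S$.

We claim it is empty. Near the generic point of a component of $D_S$, the variety $Y_S$ is isomorphic to a log homogeneous model as in Step 1 above, because a proper birational morphism to a smooth variety is an isomorphism in codimension $1$. So $\fa$ alone generates $T_{Y_S}(-\log D_S)$ there, which proves the claim.

Thus $\sigma$ is surjective with kernel $W_S$, and $\cO_{W_S}$ is resolved by the Koszul complex of $\sigma$ on the total space of $\mathcal A|_{Y_S}$. Let $\mathcal G$ be the derived pushforward of $\cO_{W_S}$ to $\mathcal A$. By base change, the derived restriction of $\mathcal G$ to $\fa\times(N+S)$ is the derived pushforward of $\cK(Y_S,D_S)$. By Proposition~\ref{prop:van}, this has no cohomology in positive degrees.

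The highest nonzero cohomology sheaf of $\mathcal G$ is coherent and equivariant for scaling in the fibers of $\mathcal A$. Its support therefore meets the zero section, so it contributes to the derived restriction in the same degree. Hence $\mathcal G$ has no cohomology in positive degrees.

By smooth base change along $H\times(N+S)\to V$, the sheaves $R^i\pi_*\cO_W$ with $i>0$ vanish above $H\cdot(N+S)$. Since $\pi$ factors through the finite map $\widetilde Z_O\to Z_O$, the variety $\widetilde Z_O$ has rational singularities there. This is the first assertion. The second is the case $N=0$, in which $S=V$. \qed

\section{Galois deformation rings}\label{sec:galois}

Choose $L/K$ so that $\rho|_{\Gal_L}$ is semi-stable. We may replace $E$ by a finite extension, and we assume that it contains the images of all embeddings of $L$ and that the torsor underlying $\mathbf D_{\mathrm{st}}^L(\rho)$ is trivial. We use the following facts from \cite[\S\S2--3]{BG}; for connected $G$ the first two are in \cite[\S\S2--3]{Bel}.
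\begin{itemize}
\item The functor $\mathbf D^L_{\mathrm{st}}$ identifies deformations of $\rho$ which are semi-stable over $L$ with deformations of its filtered $(\varphi,N,\Gal_{L/K})$-module.
\item Forgetting the filtration is formally smooth.
\item The category of $G$-valued $(\varphi,N,\Gal_{L/K})$-modules is equivalent, compatibly with $N$, to that of $G$-valued Weil--Deligne representations trivial on $I_L$.
\end{itemize}

Let $y\in\mathcal Y(E)$ be the Weil--Deligne representation of $\rho$, and form $X$ and $(x_0,N)$ as in \S\ref{sec:def}.

\begin{prop}\label{prop:galois}
There is a complete local $\C$-algebra $R'$ which is a power series ring over both $R_\rho\widehat\otimes_E\C$ and $\widehat\cO_{X,(x_0,N)}$. Over $R'$, the monodromy operator of the universal lift is conjugate to $v$.
\end{prop}

\begin{proof}
Forgetting a framing is formally smooth. So by the facts above, $\operatorname{Spf}R_\rho$ is formally smooth over the groupoid of deformations of the Weil--Deligne representation. The same is true of $\operatorname{Spf}\widehat\cO_{\mathcal Y,y}$. Their fiber product is pro-represented by a power series ring over each of them. Now extend scalars to $\C$ and apply Proposition~\ref{prop:model}.
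\end{proof}

Let $\fp$ be a minimal prime of $R_\rho$, and let $\fp'$ be a minimal prime of $R'$ above it. Then $\fp'$ determines a branch at $(x_0,N)$ of some $Z_O$. We call $O$ a \emph{monodromy orbit} of $\fp$.

The maps $R_\rho\to R'$ and $\cO_{X,(x_0,N)}\to R'$ are regular. The normalization of $R'/\fp'$ is therefore faithfully flat and regular over two local rings: the normalization of $R_\rho/\fp$, and the local ring of $\widetilde Z_O$ at the point given by the branch. So each of these two rings has rational singularities, or is Cohen--Macaulay, if and only if the other does.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (3) follows from Theorem~\ref{thm:X} and the description of $S$ in \S\ref{sec:slices}.

In case (1), $(\ad v)^4$ vanishes on a branch of $Z_O$, and hence on $O$. So $O$ is spherical by Lemma~\ref{lem:orbits}, and Theorem~\ref{thm:X} applies. If $\mathbf v$ is minuscule, then weak admissibility forces the Frobenius slopes of $\mathbf D^L_{\mathrm{st}}(\ad\widetilde\rho)$ to lie in $[-1,1]$ for every lift $\widetilde\rho$. The monodromy operator changes slopes by $1$, so $(\ad N)^3=0$.

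In case (2), each simple factor of $\fg_\bullet$ embeds in a simple factor of $\fg_\C$. So it has rank at most $3$ or is $\mathfrak{sl}_5$, and we apply Proposition~\ref{prop:small} below.
\end{proof}

\section{Explicit calculations}\label{sec:calc}

\subsection{Groups of small rank}

\begin{prop}\label{prop:small}
If each simple factor of $\fg_\bullet$ has rank at most $3$ or is of type $A_4$, then every $\widetilde Z_O$ has rational singularities.
\end{prop}

\begin{proof}
Up to a factor which is an affine space, $X$ depends only on the image of $H$ in $\GL(V)$, and its formation is compatible with products. Choose simple roots of non-negative degree. Then $\fg_0$ and $\fg_1$ lie in the Levi subalgebra given by the simple roots of degree at most $1$. We may therefore assume that $\fg_\bullet$ is simple and that its simple roots have degree $0$ or $1$. The center of $H$ scales the irreducible summands of $V$ independently.

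In type $A$ we have $V=\bigoplus_i\Hom(\C^{d_i},\C^{d_{i+1}})$ with $\sum d_i\le5$. This splits as a product at each interior index with $d_i=1$. Up to reversal, the remaining dimension vectors are $(a,b)$ and $(1,b,c)$, for which $\C[V]$ is multiplicity-free by the Cauchy and Pieri formulas.

In types $B_2$, $G_2$, $B_3$ and $C_3$, we read off $V$ from the labelled Dynkin diagram. Omitting one-dimensional summands, and with three exceptions, it is one of the following:
\begin{itemize}
\item the standard representation of $\SL_2$, $\SL_3$, $\SO_3$, $\SO_5$ or $\mathrm{Sp}_4$;
\item $\C^2\oplus\C^2$ for $\SL_2$, $\C^2\otimes\C^2$ for $\SL_2\times\SL_2$, or $\Sym^2\C^3$ for $\SL_3$.
\end{itemize}
With the scalings, all of these are spherical, so Theorem~\ref{thm:X} applies.

Two of the exceptions are $\Sym^3\C^2$ in type $G_2$ and $\C^2\oplus\Sym^2\C^2$ in type $C_3$. In both, $\dim H=\dim V$, so $Z_O=\{0\}\times V$ for the open orbit. On every other orbit, the nonzero binary forms involved have at most two distinct zeros in $\mathbf P^1$ in total. They are determined up to the central scalings by their zeros with multiplicities. So these orbits are spherical.

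The last exception, in type $B_3$, is $\GL_2\times\SO_3$ acting on pairs $(v_1,v_2)$ of vectors in $\C^3$. The nonzero orbits which are not open are those where $v_1,v_2$ span a line or a degenerate plane. In each case a Borel subgroup of $\SO_3$ has a dense orbit on the set of such spans. For a line, a Borel subgroup of $\GL_2$ has a dense orbit on the spanning pairs. For a degenerate plane, the stabilizer of a general such plane in the Borel subgroup of $\SO_3$ is a torus acting on it with distinct weights. This torus and a Borel subgroup of $\GL_2$ together have a dense orbit on its bases. So these orbits are spherical.

On the open orbit, $\fh_v$ is a line. It is spanned by the infinitesimal rotation about $w=v_1\times v_2$, paired with the element of $\fgl_2$ which cancels its action. We have
\[ w\times v_1=(v_1\cdot v_1)v_2-(v_1\cdot v_2)v_1,\qquad w\times v_2=(v_1\cdot v_2)v_2-(v_2\cdot v_2)v_1 . \]
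So the coordinates of this generator are the three entries of $w$ and the three products $v_i\cdot v_j$. These six quadrics generate the ideal $I$ of pairs lying in an isotropic line. That locus is the cone $\Sigma$ over a smooth quartic scroll in $\mathbf P^5$.

Let $Y$ be obtained from $V$ by blowing up the origin and then the strict transform of $\Sigma$, with exceptional divisors $\Gamma_0$ and $\Gamma_1$. Then $I\cO_Y=\cO_Y(M)$ with $M=-2\Gamma_0-\Gamma_1$, and $K_Y=5\Gamma_0+2\Gamma_1$. The component $Z_O$ is resolved by the line bundle $\operatorname{Spec}_Y\bigoplus_{j\ge0}\cO_Y(jM)$. Both $M$ and $-\Gamma_0$ are nef over $V$, and
\[ jM-K_Y=(j+2)M-\Gamma_0 . \]
Kawamata--Viehweg vanishing gives $H^i(Y,\cO_Y(jM))=0$ for $i>0$ and $j\geq0$, as required.
\end{proof}

\subsection{Non-rational singularities for $\GL_n$}

For the representation $\rho$ of Theorem~\ref{thm:counter} we have $(x_0,N)=(0,0)$, $H=\GL_r^k$, and
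\[ X=\{(x_1,\dots,x_k,N_1,\dots,N_{k-1})\in\fgl_r^{2k-1}\mid x_{i+1}N_i=N_ix_i\}. \]
Let $O$ be the open orbit, on which $f=\prod_i\det N_i$ is nonzero. Let $\eta$ be the generator of the dualizing sheaf of $X$ determined by these equations, and let $\mu(g)=dg/\det(g)^r$ be the bi-invariant top form on $\GL_r$. Solving for $x_2,\dots,x_k$ on $X_O$ gives
\[ \eta=\pm\,dx_1\wedge\mu(N_1)\wedge\dots\wedge\mu(N_{k-1}). \]

\begin{lemma}\label{lem:form}
The form $f\eta$ is regular on the smooth locus of $\widetilde Z_O$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset Z_O$ be a prime divisor not meeting $X_O$. Then $f$ vanishes on $\Gamma$. So it suffices to show that $X$ has an ordinary node at a general point $(x,v)$ of $\Gamma$, since $\eta$ then has a simple pole on each branch.

The point lies in $X_{O'}$ for an orbit $O'\ne O$, so it lies on two components of $X$. By Remark~\ref{rem:sing}, $\Gamma\cap X_{O'}$ is a component of the zero locus of $\delta$. View $v$ as a representation $\bigoplus_j I_j^{\oplus m_j}$ of the linear quiver, where the $I_j$ are distinct interval modules. Then $\fh_v=\operatorname{End}(v)$ and $V/\fh v=\Ext^1(v,v)$, and for all $i,j$ we have
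\[ \dim\Ext^1(I_i,I_j)+\dim\Ext^1(I_j,I_i)\le1 . \]
Let $p_j$ be the characteristic polynomial of the image of $x$ in $\fgl_{m_j}$. Up to sign, $\delta$ is the product of the resultants of $p_i$ and $p_j$ over the unordered pairs with a nonzero extension. So $\delta$ has a simple zero along $\Gamma$.

Choose local coordinates $(a,b)$ on $V$ in which $O'$ is $\{b=0\}$. The $a$-components of the vector field $xv$ cut out a smooth variety, in which $X_{O'}$ is cut out transversally by $b=0$. The remaining equations have the form $Bb=0$, where $B$ is a square matrix whose determinant restricts to $\delta$ on $X_{O'}$. As $\delta$ has a simple zero, $B$ has corank one at our point. By row and column operations we may assume $B=\operatorname{diag}(t,1,\dots,1)$. Then $X$ is the hypersurface $tb_1=0$ in a smooth variety, and $dt$ and $db_1$ are independent.
\end{proof}

\begin{prop}\label{prop:pole}
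Let $k\geq2$ and $e\ge1$, suppose that $e+1$ divides $r$, and put $\nu=er^2/(2e+2)$. If
\[ k\nu\ \ge\ r^2+(k-1)er, \]
then $\widetilde Z_O$ does not have rational singularities.
\end{prop}

\begin{proof}
Suppose that it does. By Lemma~\ref{lem:form}, $f\eta$ is regular on a resolution of $Z_O$. So the top form
\[ \theta=f\eta\wedge dz\wedge\mu(g) \]
has non-negative order along every divisorial valuation with a center on $Z_O\times\mathbf A^1\times\GL_r$, where $z$ and $g$ are the coordinates on the last two factors. We construct such a valuation along which $\theta$ has a pole.

Let $\mathcal P=\Gm\times\fgl_r\times\GL_r^k$, with coordinates $(z,y,m_1,\dots,m_k)$. The formulas
\[ x_i=m_iym_i^{-1},\qquad N_i=z^em_{i+1}m_i^{-1} \]
make $\mathcal P$ a $\GL_r$-torsor over $X_O\times\Gm$, for the right action $(y,m_i)\mapsto(\gamma^{-1}y\gamma,m_i\gamma)$. Any equivariant rational map $g:\mathcal P\dashrightarrow\GL_r$ identifies $\mathcal P$ birationally with $X_O\times\Gm\times\GL_r$, and then
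\begin{equation}\label{eq:theta}
\theta=\pm f\,dz\wedge dy\wedge\mu(m_1)\wedge\dots\wedge\mu(m_k).
\end{equation}
Indeed, this is clear for $g=m_1$. Any other choice differs from $m_1$ by left multiplication by a function on the base, which does not change $\theta$.

Divide $\C^r$ into $e+1$ blocks of equal size, and let $\lambda(z)$ act on them by $1,z,\dots,z^e$. Let $P^+$ and $P^-$ be the block upper and lower triangular subgroups, with unipotent radicals $U^\pm$ of dimension $\nu$. Introduce birational coordinates by
\[ m_i=a_i\lambda(z)b_i,\qquad a_i\in U^-,\quad b_i\in P^+ . \]
The cosets $U^-b_1=\lambda(z)^{-1}U^-m_1$ and $P^-b_2=P^-m_2$ transform equivariantly. The blocks have equal size, so $P^-$ is conjugate to $P^+$, and $\GL_r$ has a free open orbit on $U^-\backslash\GL_r\times P^-\backslash\GL_r$. Identifying this orbit with $\GL_r$ gives an equivariant rational map $g$ which depends only on $b_1$ and $b_2$. We use this $g$.

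The cocharacter $\lambda$ acts on $\operatorname{Lie}U^+$ with weights $-c_1,\dots,-c_\nu$, where each $c_j\ge1$. Put $c=\sum c_j$. Modulo $dz$, we have
\[ \mu(m_i)=z^{-c}\,da_i\wedge db_i, \]
where $da_i$ is an invariant top form on $U^-$ and $db_i$ is a right-invariant top form on $P^+$.

Let $\cO$ be the discrete valuation ring of the divisor $z=0$ in $\mathbf A^1\times(U^-\times P^+)^k$, and consider the lattice
\[ \Lambda=\{y\in\fgl_r(\cO)\mid m_iym_i^{-1}\in\fgl_r(\cO)\text{ for all }i\}. \]
Inside $z\fgl_r(\cO)$, each of the $k$ conditions defines a sublattice of colength $\sum_j(c_j-1)=c-\nu$. In addition, $\Lambda$ contains the identity matrix. So its colength $\ell$ in $\fgl_r(\cO)$ satisfies
\[ \ell\le r^2-1+k(c-\nu). \]
Write $y=\sum_jy_j\epsilon_j$ for an $\cO$-basis $(\epsilon_j)$ of $\Lambda$. Then $(z,a_i,b_i,y_j)$ are birational coordinates on $\mathcal P$. Our valuation is the order of vanishing along $z=0$ in these coordinates.

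Along this divisor, each $x_i$ is regular by the definition of $\Lambda$. Each $N_i$ is regular because $\lambda(z)$ and $z^e\lambda(z)^{-1}$ are, and $g^{\pm1}$ is regular because it does not involve $z$. So the valuation has a center on $Z_O\times\mathbf A^1\times\GL_r$. Each $\det N_i$ has order $er$. By \eqref{eq:theta}, the order of $\theta$ is
\[ (k-1)er+\ell-kc\ \le\ (k-1)er+r^2-1-k\nu\ \le\ -1, \]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $(k,r)=(3,40)$ take $e=4$. Then $\nu=640$ and $k\nu=1920=1600+320$. For $(k,r)=(7,8)$ take $e=1$. Then $\nu=16$ and $k\nu=112=64+48$. So Proposition~\ref{prop:pole} applies in both cases.

The image in $Z_O$ of the non-rational locus is closed and stable under scaling, so it contains the origin. By \S\ref{sec:galois}, the normalization of some component of $R_\rho$ does not have rational singularities.
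\end{proof}

\begin{remark}
A split adjoint simple group $G$ of rank at least $56$ has a Dynkin subdiagram of type $A_{55}$. Choose a cocharacter $\xi$ which induces on this subdiagram the grading with $(k,r)=(7,8)$, and which pairs to $2$ with the other simple roots. For $\rho=\xi\circ\chi$, the local model is the product of the scheme $X$ above with an affine space. So the normalization of $R_\rho$ again does not have rational singularities.
\end{remark}

\end{document}
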